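\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Minimal models and abundance: a short proof]
{A short proof of the minimal model program and abundance
for log surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\NE}{\overline{NE}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's minimal model program and abundance
theorem in positive characteristic, for $\Q$-factorial surfaces,
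log canonical surfaces and normal surfaces over $\Fp$, with real coefficients.
The proof uses neither bend and break nor the classification of surfaces,
and it assumes no case of abundance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective normal surface over an algebraically closed field $k$
of characteristic $p>0$, and let $\Delta$ be an effective $\R$-divisor on $X$.
Tanaka \cite{T1} developed the minimal model theory of $(X,\Delta)$
under each of the following hypotheses.
\begin{enumerate}
\item[(QF)] $X$ is $\Q$-factorial and the coefficients of $\Delta$ are at most one.
\item[(FP)] $k=\Fp$.
\item[(LC)] $(X,\Delta)$ is log canonical.
\end{enumerate}
In each case $K_X+\Delta$ is $\R$-Cartier (for (FP), see Corollary~\ref{qfac}).
The aim of this paper is a short proof of his two main theorems,
\cite[Theorems~1.1 and~1.2]{T1}.

\begin{thm}[Minimal model program]\label{mmp}
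Suppose that $(X,\Delta)$ satisfies {\rm (QF)}, {\rm (FP)} or {\rm (LC)}.
There are birational morphisms of projective normal surfaces
$$X=X_0\overset{\phi_0}\longrightarrow X_1\overset{\phi_1}\longrightarrow
\cdots\overset{\phi_{s-1}}\longrightarrow X_s$$
for which the following hold, where $\Delta_i$ is the push-forward of $\Delta$ to $X_i$.
\begin{enumerate}
\item Every $(X_i,\Delta_i)$ satisfies the same hypothesis as $(X,\Delta)$.
\item The exceptional locus of $\phi_i$ is an irreducible curve which spans a
$(K_{X_i}+\Delta_i)$-negative extremal ray of $\NE(X_i)$.
\item The last pair is of one of three types.
\begin{enumerate}
\item $K_{X_s}+\Delta_s$ is nef.
\item $X_s$ has a surjection $\mu$ onto a smooth projective curve $T$ with
$\mu_*\MO_{X_s}=\MO_T$ and $\rho(X_s/T)=1$, and $-(K_{X_s}+\Delta_s)$ is $\mu$-ample.
\item $\rho(X_s)=1$ and $-(K_{X_s}+\Delta_s)$ is ample.
\end{enumerate}
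\end{enumerate}
\end{thm}

\begin{thm}[Abundance theorem]\label{abundance}
Under any of the hypotheses {\rm (QF)}, {\rm (FP)} and {\rm (LC)},
the divisor $K_X+\Delta$ is semi-ample whenever it is nef.
\end{thm}

Three arguments account for the simplification.

The first is an adjunction statement for a negative semi-definite reduced
divisor $Z$ (Proposition~\ref{adj}). We apply adjunction only to the part of $Z$
on which $\omega_Z$ has sections, and one identity of intersection numbers then
determines $\Delta$ near that part. This statement gives the birational
contractions, with no structure theory of log canonical singularities.
It also reduces abundance to non-vanishing, in the big and non-big cases at once.
In particular, it replaces the twelve-step proof of the case $\kappa=0$ in \cite{T1}.

The second is a direct proof of non-vanishing (Theorem~\ref{nonv}).
We show that a counterexample would contain two disjoint elliptic curves $C$ and $C'$,
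and a member of $|K+C+C'|$ then gives a contradiction.
The argument covers $\Delta=0$, so we need not know that a surface of negative
Kodaira dimension is ruled. It also avoids the results on ranks of abelian
varieties that are used in \cite{T1} when $k\neq\Fp$.

The third uses the Riemann--Roch theorem to show that the program stops only at a
minimal model or a Mori fiber space (Proposition~\ref{mfs}).
This takes the place of the cone theorem, and it also reduces the passage from
rational to real coefficients to a short estimate.

\subsection{Overview of related literature}

\subsubsection{Abundance for surfaces}
For smooth surfaces with $\Delta=0$, abundance belongs to the Enriques
classification (see \cite{Mum2} and \cite{Badescu}).
Fujita \cite{Fujita} allowed a $\Q$-boundary, Sakai \cite{Sakai} studied normal
surfaces, and Fujino \cite{Fujino1} treated $\Q$-factorial log surfaces in
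characteristic zero.

Apart from \cite{T1}, the closest work is that of Enokizono and Moriyama \cite{EM}.
They prove abundance for every boundary $\Delta$ such that $K_X+\Delta$ is
$\R$-Cartier, in all characteristics and in the relative setting.
Their proof uses the classification of surfaces, Fujita's non-vanishing theorem,
a case analysis of elliptic ruled surfaces and eight of the twelve steps
mentioned above. For the big case it uses vanishing theorems on normal surfaces
and an adjunction lemma.
Our Theorem~\ref{rabundance} recovers their theorem for projective surfaces in
positive characteristic. Like them, we use that the pull-back of $K_X+\Delta$
is torsion on the exceptional curves of a resolution.

\subsubsection{Frobenius and semi-ampleness}
Both parts of Proposition~\ref{sa} are known, and we include their short proofs.
Part (1) is the surface case of Keel's theorem \cite[Theorem~0.2]{Keel},
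which goes back to Artin \cite{Artin}. Our proof follows those in
\cite[Section~2]{FT} and \cite{CMM}; see also \cite{Schroer}.
Part (2) is essentially Ma\c{s}ek's lemma on curves of canonical type \cite{Masek};
see also \cite[Section~2]{Totaro}.

\subsubsection{Other borrowed ideas}
Lemma~\ref{rr} and its use in Step~3 of Theorem~\ref{nonv} come from
Ma\c{s}ek's argument over $\Fp$, as presented in \cite[Section~4]{T1}.
The vector bundle argument in Step~4 is adapted from Mumford \cite{Mum2},
and the use of adjoint systems of disjoint elliptic curves is classical.
For an irreducible curve, the comparison of $K_X+\Delta$ with the normal bundle
by adjunction occurs in \cite{T1} and \cite{T2}.
That a negative extremal curve on a log canonical surface meets only $\Q$-factorial
points is shown in \cite[Section~5]{T1} (cf.\ \cite{Fujino2}).
Studying the nef threshold by Riemann--Roch and rational approximation is in the
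spirit of \cite[Chapter~D]{Reid}.
The reduction to rational coefficients is a local form of Shokurov's polytope
argument (cf.\ \cite[Section~3]{Birkar}).

\subsection{Overview of contents}
Section~2 lists the standard facts that we assume.
Section~3 contains the criteria for semi-ampleness and the adjunction statement.
We prove Theorem~\ref{mmp} in Section~4 and Theorem~\ref{abundance} in Section~5.
The further results of \cite{T1}, such as the cone theorem and the relative
versions, are neither used nor reproved.

\section{Notation and known results}

\subsection{Notation}
The field $k$ is algebraically closed of characteristic $p>0$.
A \emph{surface} is a projective normal variety of dimension two, and a
\emph{curve} is irreducible and reduced.
We regard effective divisors as subschemes.
A \emph{boundary} is an $\R$-divisor with coefficients in $[0,1]$.
A \emph{fibration} is a surjection $\mu:X\to T$ onto a smooth projective curve
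with $\mu_*\MO_X=\MO_T$.
An $\R$-divisor is \emph{semi-ample} if it is a non-negative real combination of
semi-ample Cartier divisors. Other terminology is as in \cite{KM}.

A $\Q$-Cartier $\Q$-divisor $L$ on $X$ is \emph{torsion on} a scheme $Z$ over $X$
if the pull-back of $\MO_X(mL)$ to $Z$ is trivial for some $m>0$ with $mL$ Cartier.

The minimal resolution of a surface $X$ is always denoted by $f:Y\to X$,
and $C_Y$ is the proper transform of a curve $C\subset X$.

\subsection{Known results}
We use the Riemann--Roch theorem, duality, Serre vanishing, Nakai's criterion,
Kodaira's lemma, Castelnuovo's contraction of $(-1)$-curves, and the following facts.

\subsubsection{Intersection numbers}
For an $\R$-divisor $D$ on $X$, Mumford's pull-back $f^*D$ is the unique
$\R$-divisor which pushes forward to $D$ and is orthogonal to the exceptional
curves \cite{Mum1}. One sets $D\cdot D':=f^*D\cdot f^*D'$.
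The pull-back preserves effectivity, locally on $X$, and there is $n>0$ such that
$nf^*D$ is integral for all integral $D$.
Distinct curves have non-negative intersection number, which vanishes exactly when
they are disjoint. Since $K_Y$ is $f$-nef, for effective $\Delta$ we have
\begin{equation}\label{crepant}
f^*(K_X+\Delta)=K_Y+B\quad\text{with }B\geq 0.
\end{equation}

The next fact consists of the Hodge index theorem, the negativity lemma and
Zariski's lemma (see \cite[Chapter~2]{Badescu} and \cite[Section~3.4]{KM}).
It holds on $X$ because it holds on $Y$.

\begin{fact}\label{hodge}
Let $D$ be an $\R$-divisor on a surface $X$.
\begin{enumerate}
\item Let $N\not\equiv0$ be a nef $\R$-Cartier divisor.
If $N\cdot D=0$, then $D^2\leq0$, and equality forces $D$ to be numerically a
multiple of $N$. If $N^2>0$, then the curves $C$ with $N\cdot C=0$ are finite in
number and have negative definite intersection matrix.
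\item If $D^2>0$ and $D\cdot H>0$ for an ample $H$, then $D\cdot C>0$ for every
curve $C$ with $C^2\geq0$.
\item If the components of $D$ have negative definite intersection matrix and
$D\cdot C\leq0$ for each of them, then $D\geq0$.
\item If $D$ is effective with connected support and $D\cdot C=0$ for each
component $C$, then every $\R$-divisor $N$ supported on $\Supp D$ has $N^2\leq0$,
with equality only for $N\in\R D$.
\end{enumerate}
\end{fact}

\subsubsection{Picard schemes}
For the following, see \cite{Kleiman} and \cite[Chapter~5]{Badescu}.

\begin{fact}\label{pic}
Let $Z$ be a projective scheme over $k$.
\begin{enumerate}
\item $\Pic^0(Z)$ is a group scheme of finite type with tangent space $H^1(\MO_Z)$,
and it contains a power of every numerically trivial line bundle.
Hence such line bundles are torsion if $H^1(\MO_Z)=0$ or if $k=\Fp$.
\item For a finite surjection of smooth projective curves, pull-back of line
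bundles has finite kernel.
\item Let $S$ be a smooth surface with $H^2(\MO_S)=0$, and set $q:=h^1(\MO_S)$.
Then $\Pic^0(S)$ and the Albanese variety are abelian varieties of dimension $q$, and
$$K_S^2+\rho(S)\leq 10-8q.$$
\end{enumerate}
\end{fact}

The inequality in (3) is Noether's formula $12(1-q)=K_S^2+2-4q+b_2$
combined with $\rho(S)\leq b_2$.

\section{Semi-ampleness and adjunction}

\subsection{Criteria for semi-ampleness}

\begin{lem}\label{rr}
Let $M\not\equiv0$ be a nef divisor and $G\geq0$ a divisor on a smooth surface $Y$.
For $m\gg0$,
$$h^0(Y,mM)\geq\chi(Y,mM)+h^1(G,mM|_G).$$
\end{lem}

\begin{proof}
An ample divisor has positive degree on $M$, so duality gives
$H^2(mM)=H^2(mM-G)=0$ for $m\gg0$.
Thus $h^0(mM)=\chi(mM)+h^1(mM)$, and $H^1(Y,mM)\to H^1(G,mM|_G)$ is surjective.
\end{proof}

\begin{lem}\label{pencil}
Let $N\not\equiv0$ be a nef $\R$-divisor on a smooth surface $Y$.
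Suppose that $N\cdot D=0$ for a divisor $D$ with $h^0(D)\geq2$.
Then $N$ is numerically a positive multiple of a fiber of a fibration.
If $N$ is an effective $\Q$-divisor, then it is semi-ample.
\end{lem}

\begin{proof}
The mobile part $M$ of $|D|$ is nef and non-zero, and $N\cdot M=0$.
By Fact~\ref{hodge}(1), $M^2=0$ and $N$ is numerically a positive multiple of $M$.
So $|M|$ has no base points, and its Stein factorization is the required fibration.
If $N$ is an effective $\Q$-divisor, it is supported in fibers.
By Fact~\ref{hodge}(4) it is then a non-negative rational combination of fibers.
\end{proof}

\begin{prop}\label{sa}
A nef $\Q$-Cartier $\Q$-divisor $L$ on a surface $X$ is semi-ample in each of
the following cases.
\begin{enumerate}
\item $L^2>0$, and $L$ is torsion on the reduced union $Z$ of the curves $C$
with $L\cdot C=0$.
\item $K_X\cdot L\leq0$, $L\sim_{\Q}D\geq0$, and $L$ is torsion on the reduced
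divisor $Z=\Supp D$.
\end{enumerate}
\end{prop}

\begin{proof}
The hypotheses pass to $f^*L$, and the conclusion descends from it.
So we may assume that $X$ is smooth and that $L$ is integral.
Pulling back by a power of the absolute Frobenius of $X$ shows that,
for a line bundle $M$ and an effective divisor $G$,
\begin{equation}\label{frob}
M|_G\simeq\MO_G\quad\Longrightarrow\quad M^{\otimes p^e}|_{p^eG}\simeq\MO_{p^eG}.
\end{equation}
In particular, $L$ is torsion on every effective divisor supported on $Z$.

(1) By Fact~\ref{hodge}(1) and (3), there is an effective divisor $G$ supported on
$Z$ with $G\cdot C<0$ for all $C\subset Z$.
We claim that $A:=mL-G$ is ample for $m\gg0$.
Write $L\sim_{\Q}H+P$ with $H$ ample and $P\geq0$, and fix $m_0$ with $m_0H-G$ ample.
For $m\geq m_0$, the divisor $A$ is positive on the curves outside $\Supp P$ and on
the curves in $Z$. For $m\gg0$, it is positive on the finitely many remaining
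curves, and $A^2>0$. Nakai's criterion proves the claim.

Choose such an $m$ with $mL$ trivial on $G$.
For $r=p^e$, (\ref{frob}) gives an exact sequence
$$0\to\MO_X(rA)\to\MO_X(rmL)\to\MO_{rG}\to0.$$
If $e\gg0$, then $H^1(rA)=0$, so $|rmL|$ has no base point on $G$.
It has none elsewhere, since $rA$ is very ample.

(2) We may assume that $L=D$ is a non-zero integral divisor.
Then $D^2=0$, and by Lemma~\ref{pencil} it is enough to find $m$ with $h^0(mD)\geq2$.
If $K_X\cdot D<0$, then $\chi(mD)\to\infty$, and Lemma~\ref{rr} with $G=0$ applies.

Suppose that $K_X\cdot D=0$. Then $\chi(mD)=\chi(\MO_X)$ and $\chi(\MO_{nD})=0$
for all $m,n>0$. Given $n$, choose $m>0$ with $mD$ trivial on $nD$. The exact sequence
$$0\to\MO_{nD}\simeq\MO_{nD}(-mD)\to\MO_{(m+n)D}\to\MO_{mD}\to0$$
and the constant function $1$ show that $h^0(\MO_{(m+n)D})>h^0(\MO_{nD})$.
Hence $h^1(\MO_{nD})=h^0(\MO_{nD})$ is unbounded in $n$.
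Fix $n$ with $h^1(\MO_{nD})\geq2-\chi(\MO_X)$.
Lemma~\ref{rr} with $G=nD$ gives $h^0(mD)\geq2$ for $m$ large and divisible.
\end{proof}

\subsection{Adjunction on a reduced divisor}

\begin{prop}\label{adj}
Let $\Delta$ be a boundary on a surface $X$.
Let $Z$ be a reduced divisor with negative semi-definite intersection matrix,
such that $(K_X+\Delta)\cdot C\leq0$ for every component $C$ of $Z$.
Then there is a reduced divisor $W\leq Z$, possibly zero, with the following
properties. Here $\Delta_W$ denotes the part of $\Delta$ supported on $W$.
\begin{enumerate}
\item $H^1(\MO_Z)\simeq H^1(\MO_W)$, and a numerically trivial line bundle on $Z$
is torsion if it is torsion on $W$.
\item $\Delta-\Delta_W$ is disjoint from $W$, $(W-\Delta_W)^2=0$, and
$(K_X+\Delta)\cdot C=0$ for every component $C$ of $W$.
\item If $K_X+W$ is $\Q$-Cartier near $W$, then it is torsion on $W$.
\end{enumerate}
\end{prop}

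\begin{proof}
Let $W$ be the sum of those components of $Z$ at whose generic point some global
section of $\omega_Z$ is non-zero.
As $\omega_Z$ is torsion-free, its subsheaf $\omega_W=\mathcal Hom(\MO_W,\omega_Z)$
consists of the local sections vanishing at the generic points of $Z-W$.
Thus $H^0(\omega_W)=H^0(\omega_Z)$, and by duality the surjection
$H^1(\MO_Z)\to H^1(\MO_W)$ is bijective.
So $\Pic^0(Z)\to\Pic^0(W)$ is injective on tangent spaces and has finite kernel.
This proves (1).

A general section $s\in H^0(\omega_W)$ is non-zero at every generic point of $W$.
Since $X$ is Cohen--Macaulay, applying $\mathcal Hom(-,\omega_X)$ to
$0\to\MO_X(-W)\to\MO_X\to\MO_W\to0$ gives a surjection
$$\MO_X(K_X+W)\to\mathcal Ext^1(\MO_W,\omega_X)=\omega_W.$$
At the generic points of $W$ it identifies $\MO_X(K_X+W)|_W$ with $\omega_W$.
Lift $s$ to sections $s_\alpha$ of $\MO_X(K_X+W)$ on an open cover $\{U_\alpha\}$ of $X$.

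Take $m>0$ such that $M:=mf^*(K_X+W)$ is integral.
Since $f^*$ preserves effectivity, $s_\alpha^m$ is a regular section of $\MO_Y(M)$
on $f^{-1}(U_\alpha)$. For a component $C$ of $W$, the restrictions of these
sections to $C_Y$ agree generically, so they glue to a non-zero section of $M|_{C_Y}$.
Hence $(K_X+W)\cdot C\geq0$.

Now set $N:=W-\Delta_W$, which is effective because $\Delta$ is a boundary.
For every component $C$ of $W$ we have
\begin{equation}\label{three}
N\cdot C=(K_X+W)\cdot C+(\Delta-\Delta_W)\cdot C+\bigl(-(K_X+\Delta)\cdot C\bigr),
\end{equation}
and the three terms on the right are non-negative. Thus $N^2\geq0$.
By semi-definiteness, $N^2=0$ and $N$ is orthogonal to every component of $Z$.
So all three terms vanish, which proves (2).

Finally, suppose that $m(K_X+W)$ is Cartier near $W$.
The $s_\alpha^m|_W$ glue to a section of $\MO_X(m(K_X+W))|_W$ which is generically
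non-zero on every component. By the vanishing of the first term in (\ref{three}),
this line bundle has degree zero on every component.
So the section vanishes nowhere, and (3) follows.
\end{proof}

\section{Minimal model program}

\subsection{Contraction theorem}

\begin{lem}\label{contlem}
Let $Z$ be a reduced divisor on a surface $X$, with $\Q$-Cartier components and
negative definite intersection matrix.
Suppose that every numerically trivial line bundle on $Z$ is torsion.
Then there is a birational morphism $\phi:X\to X'$ onto a surface with $\Ex(\phi)=Z$,
and $\phi_*$ takes $\Q$-Cartier divisors to $\Q$-Cartier divisors.
\end{lem}

\begin{proof}
Let $H$ be an ample Cartier divisor.
By Fact~\ref{hodge}(3), there is an effective $\Q$-divisor $G$ supported on $Z$
such that $H+G$ is orthogonal to the components of $Z$.
Then $H+G$ is positive on all other curves, and $(H+G)^2=(H+G)\cdot H>0$.
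By Proposition~\ref{sa}(1) it is semi-ample.
It defines a birational morphism $\phi$ onto a surface which contracts exactly
the components of $Z$, and this property determines $\phi$ independently of $H$.
As $H+G\sim_{\Q}\phi^*A$ with $A$ $\Q$-Cartier, $\phi_*H\sim_{\Q}A$ is $\Q$-Cartier.
Every Cartier divisor is a difference of ample ones, so the last assertion follows.
\end{proof}

\begin{cor}\label{qfac}
Every surface over $\Fp$ is $\Q$-factorial.
\end{cor}

\begin{proof}
By Fact~\ref{pic}(1), Lemma~\ref{contlem} applies to $\Ex(f)\subset Y$.
The resulting contraction is $f$.
\end{proof}

\begin{thm}[Contraction theorem]\label{cont}
Suppose that $(X,\Delta)$ satisfies {\rm (QF)}, {\rm (FP)} or {\rm (LC)}.
Let $C$ be a curve with $C^2<0$ and $(K_X+\Delta)\cdot C<0$.
Then $C$ spans an extremal ray of $\NE(X)$, and there is a birational morphism
$\phi:X\to X'$ onto a surface with $\Ex(\phi)=C$.
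The pair $(X',\phi_*\Delta)$ satisfies the same hypothesis as $(X,\Delta)$,
and $\rho(X')<\rho(X)$.
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We show that $C$ is $\Q$-Cartier.

Only the case (LC) needs proof. There the divisor $B$ in (\ref{crepant}) is a boundary.
The reduced divisor $Z:=f^{-1}(C)$ is connected.
It is negative definite, because $f^*C$ has negative square and is orthogonal to
the exceptional curves. Apply Proposition~\ref{adj} to $(Y,B)$ and $Z$.

Suppose that $W\neq0$. By part (2), we have $B_W=W$, the divisor $B-W$ is disjoint
from $W$, and $C_Y\not\subset W$.
So some component $\Gamma$ of $Z-W$ meets $W$, and $\Gamma$ is not a component of $B$.
Hence $B\cdot\Gamma\geq1$. Since $\Gamma^2<0$, adjunction gives
$$-1\leq K_Y\cdot\Gamma\leq(K_Y+B)\cdot\Gamma-1\leq-1.$$
Thus $\Gamma$ is a $(-1)$-curve with $(K_Y+B)\cdot\Gamma=0$.
It is not $C_Y$, so it is $f$-exceptional. This contradicts the minimality of $f$.

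Therefore $W=0$ and $H^1(\MO_Z)=0$, whence $H^1(\MO_{Z-C_Y})=0$.
By Lemma~\ref{contlem}, the divisor $Z-C_Y$ contracts to give a $\Q$-factorial surface.
This surface maps to $X$, isomorphically over a neighborhood of $C$.
So $C$ is $\Q$-Cartier.
\end{step}

\begin{step}
We contract $C$.

In the cases (QF) and (LC), Proposition~\ref{adj} with $Z=C$ gives $W=0$,
so $H^1(\MO_C)=0$. By Fact~\ref{pic}(1), Lemma~\ref{contlem} applies to $C$ in all
three cases, and it gives $\phi$.
Pull-backs from $X'$ are orthogonal to $C$, so $\rho(X')<\rho(X)$.

The last assertion of Lemma~\ref{contlem} shows that (QF) is preserved and that
$K_{X'}+\phi_*\Delta$ is $\R$-Cartier. We have
$$K_X+\Delta=\phi^*(K_{X'}+\phi_*\Delta)+aC,$$
and intersecting with $C$ gives $a>0$.
Hence discrepancies do not decrease, and (LC) is preserved as well.
\end{step}

\begin{step}
We show that $C$ is extremal.

Take $H$ ample and $c>0$ such that $H+cC$ is nef and orthogonal to $C$.
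Every class in $\NE(X)$ has the form $t[C]+w$ with $t\geq0$, $w\in\NE(X)$ and
$C\cdot w\geq0$, since this is true of effective cycles and passes to limits.
If such a class is orthogonal to $H+cC$, then $H\cdot w\leq0$, so $w=0$.
Thus $\R_{\geq0}[C]=\NE(X)\cap(H+cC)^\perp$ is an extremal ray.\qedhere
\end{step}
\end{proof}

\subsection{Mori fiber spaces}

\begin{prop}\label{mfs}
Let $\Delta$ be an effective $\R$-divisor on a surface $X$ such that $L:=K_X+\Delta$
is $\R$-Cartier. Suppose that $L\cdot C\geq0$ for every curve $C$ with $C^2<0$.
Then one of the following holds.
\begin{enumerate}
\item[(a)] $L$ is nef.
\item[(b)] There is a fibration $\mu:X\to T$ with irreducible fibers such that
$-L$ is $\mu$-ample. In particular, $\rho(X/T)=1$.
\item[(c)] $\rho(X)=1$ and $-L$ is ample.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $L$ is not nef and that $\rho(X)\geq2$.
Choose an ample divisor $H$ which is not numerically proportional to $L$.
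Let $t>0$ be the largest number for which $N:=H+tL$ is nef. Then $N\not\equiv0$.

If $N^2>0$, then for small $\epsilon>0$ the divisor $N+\epsilon L$ is positive on the
curves with $C^2\geq0$ by Fact~\ref{hodge}(2), and on the other curves by hypothesis.
This contradicts the choice of $t$. So $N^2=0$, and $tL\cdot N=-H\cdot N<0$.
Writing $N$ also for $f^*N$, we get
$$K_Y\cdot N=K_X\cdot N\leq L\cdot N<0.$$

Fix a norm on $N^1(Y)_{\R}$. For an integral divisor $D\equiv mN+e$ on $Y$, we have
$$\chi(D)=\chi(\MO_Y)+m\left(N\cdot e-\tfrac12K_Y\cdot N\right)
+\tfrac12\left(e^2-K_Y\cdot e\right).$$
If $e$ is bounded and $m$ is large, then $K_Y-D$ has negative degree on an ample
divisor, so $h^2(D)=0$. Hence there are $m_0$ and $\epsilon>0$ such that
\begin{equation}\label{near}
m\geq m_0,\ \|e\|<2\epsilon\quad\Longrightarrow\quad h^0(D)\geq2.
\end{equation}
In that case $N\cdot e=N\cdot D\geq0$, because $N$ is nef.

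By Dirichlet's approximation theorem, there are integral divisors
$D_i\equiv m_iN+e_i$ with $m_i\to\infty$ and $e_i\to0$.
We may assume that $m_i\geq m_0$ and $\|e_i\|<\epsilon$ for all $i$.
Applying (\ref{near}) to $D_1$, and to $D_i-D_1$ for $i\gg0$, gives
$$0\leq N\cdot e_1\leq N\cdot e_i.$$
Letting $i\to\infty$, we get $N\cdot D_1=0$.
By Lemma~\ref{pencil}, $N$ is numerically a positive multiple of a fiber of a
fibration $Y\to T$.

The $f$-exceptional curves are orthogonal to $N$, so this fibration descends to
$\mu:X\to T$. Since $-tL$ is numerically equivalent to $H$ over $T$,
the divisor $-L$ is $\mu$-ample.
A component of a reducible fiber would be $L$-negative and would have negative
square by Fact~\ref{hodge}(4). So all fibers are irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mmp}]
As long as there is a curve $C$ with $C^2<0$ and $(K_{X_i}+\Delta_i)\cdot C<0$,
contract it by Theorem~\ref{cont}. The Picard number drops each time, so the
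process stops. Proposition~\ref{mfs} applies to the last pair.
\end{proof}

\section{Abundance theorem}

\subsection{Non-vanishing theorem}

\begin{thm}[Non-vanishing theorem]\label{nonv}
Let $B$ be an effective $\Q$-divisor on a smooth surface $Y$ such that $L:=K_Y+B$
is nef. Assume the following condition.
\begin{enumerate}
\item[$(*)$] If $C$ has coefficient greater than one in $B$ and $L\cdot C=0$,
then $L$ is torsion on the normalization of $C$.
\end{enumerate}
Then $\kappa(Y,L)\geq0$.
\end{thm}

\begin{proof}
\setcounter{step}{0}
Suppose that $\kappa(Y,L)=-\infty$. Then $\kappa(Y,K_Y)=-\infty$.
Let $\sigma:Y\to S$ be a birational morphism onto a smooth surface without
$(-1)$-curves. If $K_S$ is nef, then $(S,0)$ is also a counterexample.
If $L\equiv0$, then $L=\sigma^*(K_S+\sigma_*B)$, so $(S,\sigma_*B)$ is also a
counterexample. We may therefore assume that
\begin{equation}\label{normal}
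\text{$(Y,B)=(S,0)$ if $K_S$ is nef,\quad and\quad $Y=S$ if $L\equiv0$.}
\end{equation}
Set $q:=h^1(\MO_Y)$. As $H^2(\MO_Y)=0$, we have $\chi(\MO_Y)=1-q$.

\begin{step}
We show that $q\geq1$ and $L^2=L\cdot B=L\cdot K_Y=0$.

If $L\equiv0$, this follows from Fact~\ref{pic}(1), since $L$ is not torsion.
Otherwise Lemma~\ref{rr} gives
$$0\geq\chi(mL)=1-q+\tfrac m2\left((m-1)L^2+L\cdot B\right)$$
for all large and divisible $m$. Both $L^2$ and $L\cdot B$ are non-negative,
so the claim follows.
\end{step}

\begin{step}
We construct a surjection $\pi:Y\to E$ onto a smooth curve of genus $q$.

Apply Proposition~\ref{mfs} to $(S,0)$.
In the cases (a) and (c) we have $K_S^2\geq0$, so Fact~\ref{pic}(3) forces $q=1$.
The Albanese morphism then maps $S$ onto an elliptic curve $E$.
Hence $\rho(S)\geq2$, and Fact~\ref{pic}(3) gives $\rho(S)=2$ and $K_S^2=0$.
In particular, (c) does not occur.

In the case (b), let $S\to E$ be the fibration.
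Its reduced fibers are rational by adjunction, so the Albanese morphism factors
through $E$, and $g(E)\geq q$. Moreover, $K_S^2\leq10-8q-2\leq0$.

Let $\pi:Y\to E$ be the induced morphism and $F$ a fiber of $\pi$.
Call a curve \emph{horizontal} if it dominates $E$, and \emph{vertical} otherwise.
We are in one of two cases:
\begin{enumerate}
\item[(a)] $L=K_Y$, $q=1$ and $\rho(Y)=2$;
\item[(b)] $K_Y\cdot F<0$.
\end{enumerate}
In both, $K_S^2\leq0$ and every vertical curve on $S$ has square zero.

The map $\pi^*:\Pic^0(E)\to\Pic^0(Y)$ has finite kernel, as one sees on the
normalization of a horizontal curve by Fact~\ref{pic}(2).
So $g(E)=q$ and $\pi^*$ is surjective.
Thus every numerically trivial $\Q$-divisor on $Y$ is $\Q$-linearly equivalent to
a pull-back from $E$.
\end{step}

\begin{step}
We prove the following assertion.
\begin{enumerate}
\item[$(\dagger)$] Let $M$ be a nef $\Q$-divisor with $M^2=K_Y\cdot M=0$.
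If $M$ is torsion on the normalization $C^\nu$ of a horizontal curve $C$,
then $\kappa(Y,M)\geq0$.
\end{enumerate}
If $M\equiv0$, write $M\sim_{\Q}\pi^*P$. Then $P$ is torsion by Fact~\ref{pic}(2),
so $M\sim_{\Q}0$. If $M\not\equiv0$, take $m$ large and divisible.
Then $h^1(C,mM|_C)\geq h^1(C^\nu,\MO_{C^\nu})\geq g(E)=q$, and Lemma~\ref{rr} gives
$h^0(mM)\geq(1-q)+q=1$. This proves $(\dagger)$.

It follows that $L$ is not torsion on the normalization of any horizontal curve.
By $(*)$ and Step~1, every horizontal curve has coefficient at most one in $B$.
\end{step}

\begin{step}
Call a horizontal curve $C$ \emph{special} if $L\cdot C=0$ and $C^2\leq0$.
We show that a special curve exists.

It is enough to find an effective $\Q$-divisor $G$ such that $G\cdot F>0$,
$L\cdot G=0$, and $G^2\leq0$ if $L\equiv0$.
Indeed, if $L\not\equiv0$, then every horizontal component of $G$ is special by
Fact~\ref{hodge}(1). If $L\equiv0$, then $Y=S$ and vertical curves have square zero,
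so the horizontal components of $G$ cannot all have positive square.

In the case (b), take $G=B$. We have $B\cdot F=L\cdot F-K_Y\cdot F>0$,
and $B^2=K_S^2\leq0$ if $L\equiv0$.

In the case (a), take an ample divisor $H$ and set $N:=2(H\cdot F)H-(H^2)F$.
Then $N^2=0$, $N\cdot F>0$ and $N\cdot H>0$.
Since $\rho(Y)=2$ and $K_Y^2=0$, the nef divisor $K_Y$ is numerically a
non-negative multiple of $F$ or of $N$.
It is not a positive multiple of $F$, for by Step~2 it would then be $\Q$-linearly
equivalent to the pull-back of an ample $\Q$-divisor on $E$. So $K_Y\cdot N=0$.

After replacing $N$ by a multiple, we have $(K_Y-N)\cdot H<0$, and the vector bundle
$\mathcal V:=\pi_*\MO_Y(N)$ is non-zero. For every $P\in\Pic^0(E)$,
$$h^2(N+\pi^*P)=0\quad\text{and}\quad\chi(N+\pi^*P)=0.$$
Suppose that $h^0(N+\pi^*P)=0$ for all $P$. Then $h^1(N+\pi^*P)=0$ too, and the
Leray spectral sequence gives $H^0(\mathcal V\otimes P)=H^1(\mathcal V\otimes P)=0$.
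Fix $o\in E$ and take $P=\MO_E(o-x)$.
We see that $H^0(\mathcal V(o))\to\mathcal V(o)|_x$ is bijective for every $x\in E$.
So $\mathcal V(o)$ is trivial and $\chi(\mathcal V)=-\operatorname{rank}\mathcal V\neq0$,
a contradiction. Hence some $|N+\pi^*P|$ has a member $G$, which has the required
properties.
\end{step}

\begin{step}
Let $C$ be a special curve, and let $b$ be its coefficient in $B$.
We show that $q=1$, that $C$ is a smooth elliptic curve disjoint from $B-bC$,
that $b<1$ and $C^2=K_Y\cdot C=0$, and that $\MO_C(C)$ is not torsion.

We have $0\leq b\leq1$ by Step~3, and $p_a(C)\geq g(C^\nu)\geq q\geq1$.
So the three terms on the right of
$$0=L\cdot C=(K_Y+C)\cdot C+(b-1)C^2+(B-bC)\cdot C$$
are non-negative, and they all vanish.
Thus $q=1$, and $C$ is smooth, elliptic and disjoint from $B-bC$.
By adjunction, $L|_C\sim_{\Q}(b-1)C|_C$, and this is not torsion by Step~3.
So $b<1$ and $\MO_C(C)$ is not torsion.
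The vanishing of the first two terms now gives $C^2=K_Y\cdot C=0$.

We record a consequence.
\begin{enumerate}
\item[$(\ddagger)$] An effective $\Q$-divisor $G$ which is torsion on a special
curve $C$ is disjoint from $C$.
\end{enumerate}
Indeed, write $G=aC+G'$ with $C\not\subset\Supp G'$.
Then $G'\cdot C=0$, so $G'$ is disjoint from $C$.
Hence $aC|_C$ is torsion, and $a=0$.
\end{step}

\begin{step}
Fix a special curve $C$. We show that exactly one horizontal curve $C'$ is disjoint
from $C$, and that $C'$ is special.

The map $\Pic^0(E)\to\Pic^0(C)$ of elliptic curves has finite kernel, so it is
surjective. Choose $P\in\Pic^0(E)$ such that $C+\pi^*P$ is trivial on $C$.
By $(\dagger)$, we have $C+\pi^*P\sim_{\Q}G\geq0$, and $G$ is disjoint from $C$ by
$(\ddagger)$. Since $G\cdot F=C\cdot F>0$, some component of $G$ is horizontal.

Let $C'$ be any horizontal curve disjoint from $C$.
The divisor $C$ is nef, and Fact~\ref{hodge}(1) shows that $L$ is numerically a
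multiple of $C$ and that $C'^2\leq0$. So $C'$ is special.
Then $C'^2=0$ by Step~5, whence $C\equiv aC'$ for some $a\in\Q_{>0}$.
A second such curve $C''$ would be disjoint from $C'$ as well,
so $C-aC'$ would be torsion on $C''$.
By $(\dagger)$ we would get $C-aC'\sim_{\Q}0$, and $\MO_C(C)$ would be torsion.
This contradicts Step~5.
\end{step}

\begin{step}
We derive a contradiction. Since $h^1(K_Y)=q=1$, the exact sequence
$$0\to\MO_Y(K_Y)\to\MO_Y(K_Y+C+C')\to\MO_C\oplus\MO_{C'}\to0$$
shows that $|K_Y+C+C'|$ has a member $G$.
By $(\ddagger)$, it is disjoint from $C$ and $C'$.
By Step~6 it has no horizontal component, so $G\cdot F=0$.
By Steps~5 and~6, the horizontal part of $B$ is $bC+b'C'$ with $b,b'<1$. Therefore
$$L\cdot F=(K_Y+bC+b'C')\cdot F<(K_Y+C+C')\cdot F=0,$$
although $L$ is nef.\qedhere
\end{step}
\end{proof}

\subsection{Abundance theorem for $\Q$-divisors}

\begin{thm}\label{qabundance}
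Let $\Delta$ be an effective $\Q$-divisor on a surface $X$ such that $L:=K_X+\Delta$
is $\Q$-Cartier and nef. If $\Delta$ is a boundary or $k=\Fp$, then $L$ is semi-ample.
\end{thm}

\begin{proof}
The pair $(Y,B)$ of (\ref{crepant}) satisfies $(*)$.
Over $\Fp$ this follows from Fact~\ref{pic}(1).
If $\Delta$ is a boundary, then a curve with coefficient greater than one in $B$ is
$f$-exceptional, so $f^*L$ is torsion on it.
By Theorem~\ref{nonv}, we have $L\sim_{\Q}D$ for an effective $\Q$-divisor $D$.

If $L^2>0$, let $Z$ be a connected component of the union of the curves orthogonal
to $L$. If $L^2=0$, let $Z$ be a connected component of $\Supp D$,
and note that $K_X\cdot L=-\Delta\cdot L\leq0$.
In both cases $L$ is numerically trivial on $Z$.
By Proposition~\ref{sa}, it is enough to show that $L$ is torsion on $Z$.
Over $\Fp$ this is automatic, so we assume that $\Delta$ is a boundary.

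By Fact~\ref{hodge}, $Z$ is negative semi-definite.
Take $W\leq Z$ as in Proposition~\ref{adj}, so that $(W-\Delta_W)^2=0$.
Then there is $a\in\Q_{\geq0}$ with $W-\Delta_W=aD$ near $Z$.
Indeed, if $L^2>0$, then $Z$ is negative definite and we take $a=0$.
If $L^2=0$, we use Fact~\ref{hodge}(4).
Since $\Delta=\Delta_W$ near $W$, we obtain
$$K_X+W=L+aD\sim_{\Q}(1+a)L\quad\text{near }W.$$
In particular, $K_X+W$ is $\Q$-Cartier near $W$.
By Proposition~\ref{adj}(3), $L$ is torsion on $W$.
By Proposition~\ref{adj}(1), it is torsion on $Z$.
\end{proof}

\subsection{Abundance theorem for $\R$-divisors}

\begin{thm}\label{rabundance}
Theorem~\ref{qabundance} remains true when $\Delta$ is an effective $\R$-divisor
and $L=K_X+\Delta$ is $\R$-Cartier and nef.
\end{thm}

\begin{proof}
Write $\Delta=\sum\delta_jD_j$ with $D_j$ distinct prime divisors and $\delta_j>0$.
Let $V$ be the smallest affine subspace of $\bigoplus\R D_j$ which is defined over
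$\Q$ and contains $\Delta$.
Every rational affine-linear condition satisfied by $\Delta$ holds throughout $V$.
So, for $\Delta'\in V$, the divisor $L':=K_X+\Delta'$ is $\R$-Cartier,
the coefficients of $\Delta$ equal to one stay equal to one,
and $L\cdot C=0$ implies $L'\cdot C=0$ for every curve $C$.
If $\Delta'$ is close to $\Delta$, then it is effective, and it is a boundary if
$\Delta$ is.

We claim that $L'$ is nef for all $\Delta'\in V$ close to $\Delta$.
By Proposition~\ref{mfs}, it is enough to test $L'$ on one fixed curve and on the
curves $C$ with $C^2\leq0$.
The curves with $L\cdot C=0$ have been dealt with, and any finite set of curves with
$L\cdot C>0$ is handled by continuity.
It remains to consider the curves $C\not\subset\Supp\Delta$ with $C^2\leq0$ and
$L\cdot C>0$.

For such a curve we have $C_Y^2\leq C^2\leq0$, so (\ref{crepant}) and adjunction give
$K_X\cdot C\geq K_Y\cdot C_Y\geq-2$. In the expression
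$$L\cdot C=K_X\cdot C+\sum\delta_j(D_j\cdot C),$$
the numbers $K_X\cdot C\geq-2$ and $D_j\cdot C\geq0$ lie in $\frac1n\Z$ for a fixed $n$.
So $L\cdot C$ takes only finitely many values in $(0,1]$, and $L\cdot C\geq\eta$ for
some $\eta>0$ independent of $C$.
Choose $0<\epsilon<1$ with $(1-\epsilon)\eta>2\epsilon$.
If $\Delta'\geq(1-\epsilon)\Delta$, then
$$L'\cdot C\geq(1-\epsilon)L\cdot C+\epsilon K_X\cdot C\geq(1-\epsilon)\eta-2\epsilon>0.$$
This proves the claim.

Rational points are dense in $V$.
Hence $\Delta=\sum r_i\Delta^{(i)}$ with $r_i>0$ and $\sum r_i=1$, where the
$\Delta^{(i)}\in V$ are $\Q$-divisors as close to $\Delta$ as we wish.
Each $K_X+\Delta^{(i)}$ is $\Q$-Cartier and nef, so it is semi-ample by
Theorem~\ref{qabundance}. Therefore $L=\sum r_i(K_X+\Delta^{(i)})$ is semi-ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abundance}]
Under (QF) or (LC), the divisor $\Delta$ is a boundary and $K_X+\Delta$ is $\R$-Cartier.
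Under (FP), the divisor $K_X+\Delta$ is $\R$-Cartier by Corollary~\ref{qfac}.
So Theorem~\ref{rabundance} applies in every case.
\end{proof}

\end{document}
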